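\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{a4wide}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sec}{\mathcal{S}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Subtree roots and random subtrees]{On the roots of the subtree polynomial and the order of a random subtree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{05C05; 05C31; 05C80}
\keywords{subtrees, spanning trees, subtree polynomial, zero-free regions, Poisson approximation, random graphs}

\begin{abstract}
We prove that all roots of the subtree polynomial of a connected graph with minimum degree $\delta$ have modulus $O(1/\delta)$. The implied constant is absolute, and the order is best possible. We deduce that the number of vertices missed by a random subtree is within total variation distance $O(1/\delta)$ of a Poisson variable, however large the graph is. Moreover, we express the logarithm of the probability that a random subtree is spanning in terms of the degrees, with relative error $O(1/\delta)$. For every connected $d$-regular graph with $n$ vertices, this probability is $\exp(-n/(ed)+O(n/d^2))$. Two questions of Wagner on sparse random graphs are answered as well.
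\end{abstract}

\maketitle

\section{Introduction}

The subtree polynomial was introduced for trees by Jamison~\cite{Jamison}, and for general graphs by Chin, Gordon, MacPhee and Vincent~\cite{Chin}. Let $G=(V,E)$ be a simple graph with $n\ge2$ vertices, and let $s_k(G)$ count the subgraphs of $G$, induced or not, that are trees with $k$ vertices. Set
$$S(G;x)=\sum_{k=1}^n s_k(G)x^k,\qquad T(G)=S(G;1),\qquad P(G)=\frac{s_n(G)}{T(G)}.$$
Thus a uniformly random subtree is spanning with probability $P(G)$.

Chin et al.\ showed that $P(K_n)\to e^{-1/e}$ and $P(K_{n,n})\to e^{-2/e}$, and they asked how $P(G)$ depends on the density of $G$. Wagner~\cite{Wagner} proved that $P(G)$ stays away from $0$ for connected graphs whose minimum degree $\delta$ is at least $\alpha n$, with $\alpha>0$ fixed. He also found the limit of $P(G(n,p))$, and he disproved the conjecture of Chin et al.\ that $P(G)\to0$ for graphs with $O(n^{2-\epsilon})$ edges. It is now known that $K_n$ maximises $P(G)$ among graphs of order $n$, see~\cite{CJW,CJLM}.

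\medskip

The closest earlier work is that of Wagner and Wang~\cite{WW}. Again assuming $\delta\ge\alpha n$, they showed that the number of vertices missed by a random subtree is asymptotically Poisson. From this they inferred that all roots of $S(G;x)$ have modulus $O(1/(\alpha\log n))$ for large $n$. At the other extreme, Brown and Mol~\cite{BM} proved that the roots have modulus at most $1+\sqrt[3]{3}$ when $G$ is a tree, a bound that was refined by Jin, Ma and Wang~\cite{JMW}.

The arguments for dense graphs use the fact that a typical subtree misses far fewer than $\delta$ vertices, which fails for sparse graphs. We argue in the opposite direction: we first locate the roots, for all connected graphs, and then read off the distribution. Write $d(v)$ for the degree of $v$ and $\tau(H)$ for the number of spanning trees of a graph $H$. With one complex variable $y_v$ for each vertex, define
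$$Z_G(y)=\sum_{A\subsetneq V}\tau(G-A)\,y^A,\qquad\text{where } y^A=\prod_{v\in A}y_v.$$
Then $S(G;x)=x^nZ_G(1/x,\ldots,1/x)$. Our main result is the following.

\begin{theo}\label{thm:roots}
There is an absolute constant $c\in(0,1]$ such that, for every connected graph $G$,
$$Z_G(y)\ne0\qquad\text{whenever } |y_v|\le c\,d(v)\text{ for all }v\in V.$$
In particular, every root of $S(G;x)$ has modulus less than $1/(c\delta)$.
\end{theo}

The subtree roots of all connected graphs therefore lie in one fixed disc. For dense graphs, the radius $O(1/\log n)$ of~\cite{WW} is replaced by $O(1/n)$. The order $1/\delta$ is attained by every connected regular graph of large degree (Corollary~\ref{cor:sharp}).

\medskip

To describe $P(G)$, we need three quantities that depend only on degrees:
$$\sigma=\sigma(G)=\sum_{v\in V}\frac1{d(v)},\qquad b_v=\sum_{u\sim v}\frac1{d(u)},\qquad \Lambda=\Lambda(G)=\sum_{v\in V}\frac{e^{-b_v}}{d(v)}.$$
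We will see that $\sigma/e\le\Lambda\le\sigma$. All $O$-constants in the rest of the paper are absolute.

\begin{theo}\label{thm:formula}
For every connected graph $G$ with minimum degree $\delta$,
$$-\log P(G)=\big(1+O(1/\delta)\big)\Lambda(G).$$
More generally, if $D\ge1$ and $n_D$ is the number of vertices of degree less than $D$, then
$$-\log P(G)=\Lambda(G)+O(\sigma/D+n_D).$$
\end{theo}

For a $d$-regular graph we have $\Lambda=n/(ed)$, which recovers the two limits of Chin et al. The theorem also shows that, once $\delta$ exceeds an absolute constant, $P(G)$ tends to $0$ precisely when $\sigma(G)$ tends to infinity (Corollary~\ref{cor:dichotomy}). The next result describes the whole distribution.

\begin{theo}\label{thm:poisson}
There are absolute constants $\delta_0,c_0>0$ with the following property. Let $G$ be connected with minimum degree $\delta\ge\delta_0$, let $X$ be the number of vertices missed by a uniformly random subtree, and put $\lambda=s_{n-1}(G)/s_n(G)$. Then both $\lambda$ and $\Ex X$ equal $(1+O(1/\delta))\Lambda$, and
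\begin{itemize}
\item the total variation distance between $X$ and a Poisson variable with mean $\Ex X$ is $O(1/\delta)$,
\item for $0\le k\le c_0\sigma\delta$, we have
$$\frac{s_{n-k}(G)}{s_n(G)}=\frac{\lambda^k}{k!}\exp\Big(O\Big(\frac{k^2}{\sigma\delta}\Big)\Big).$$
\end{itemize}
\end{theo}

Note that $\sigma\delta=n$ for regular graphs, and that $\sigma\delta\ge\alpha n$ if $\delta\ge\alpha n$. In the latter case, Wagner and Wang obtained the same main term for $k=o(n^{1/3})$.

\medskip

For random graphs, Wagner proved that $P(G(n,p))\le e^{-\gamma/p}$ with high probability for some small constant $\gamma>0$, and he suggested that every $\gamma<1/e$ might do. We confirm this and prove a matching lower bound. As usual, $O_{\Prob}(a_n)$ denotes a random variable whose quotient by $a_n$ is bounded in probability.

\begin{theo}\label{thm:gnp}
Let $G=G(n,p)$ with $np\to\infty$. On the event that $G$ is connected,
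$$\log P(G)=-\frac1{ep}+O_{\Prob}\Big(\frac1{np^2}\Big).$$
\end{theo}

This also yields the lognormal limit law for $T(G(n,p))$ that was predicted at the end of~\cite{Wagner}.

\medskip

The proof of Theorem~\ref{thm:roots} has two parts. Section~\ref{sec:complex} deals with a polynomial that counts pairs consisting of a spanning tree and one of its subtrees. These are the pairs that are counted in two ways in~\cite{Wagner}. In Section~\ref{sec:zerofree} we divide out the number of pairs to which a given subtree belongs. Theorems~\ref{thm:formula} and~\ref{thm:poisson} are derived in Section~\ref{sec:mindeg}, and Theorem~\ref{thm:gnp} in Section~\ref{sec:random}. The last section contains the corollaries.

\section{Spanning trees with complex weights}\label{sec:complex}

Until the end of Section~\ref{sec:mindeg}, $G$ is a connected graph with Laplacian matrix $L$. We write $M[A]$ for the principal submatrix of a matrix $M$ indexed by $A$; the empty determinant is $1$. Let $A\subsetneq V$. By the matrix-tree theorem, $\det L[A]$ is the number of spanning trees of the multigraph obtained from $G$ by identifying all vertices outside $A$. It is therefore the number of ways to extend a given subtree with vertex set $V\setminus A$ to a spanning tree. The aim of this section is the following statement.

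\begin{prop}\label{prop:pairs}
There is an absolute constant $c_1>0$ such that
$$\sum_{A\subsetneq V}\tau(G-A)\det L[A]\;z^A\ne0\qquad\text{whenever }|z_v|\le c_1\text{ for all }v.$$
\end{prop}

We will obtain this polynomial from the spanning tree polynomial by applying one linear operator for each vertex. The point is that each operator preserves a sector condition on logarithmic derivatives without any loss. Keeping track of logarithmic derivatives in this way is reminiscent of the barrier method of Marcus, Spielman and Srivastava~\cite{MSS}, and inductions on angles are used extensively by Barvinok~\cite{Barvinok}. Define
\begin{gather*}
\Gamma=\{x\in\CC\setminus\{0\}:|\arg x|<\pi/16\},\qquad \Sec=\{z\in\CC:\re z\ge|z|/2\},\\
\Omega=\{(x,a,h)\in\CC^3: x\in\Gamma,\ |a|<|x|/4,\ |h|<|x|/4\}.
\end{gather*}
Thus $\Sec$ is the closed convex sector of half-angle $\pi/3$.

Consider polynomials in blocks of variables $\xi_i=(x_i,a_i,h_i)$, where $i$ runs through a finite set $I$. Such a polynomial is \emph{multiaffine} if its total degree in each block is at most $1$. For $\zeta\in\CC^3$, let $\partial_{i,\zeta}$ be the derivative with respect to the block $\xi_i$ in the direction $\zeta$. We call a multiaffine polynomial $F$ \emph{admissible} if it has no zero in $\Omega^I$ and
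$$\frac{\partial_{i,\zeta}F}{F}\in\Sec\quad\text{on }\Omega^I\qquad\text{for all }i\in I\text{ and }\zeta\in\Omega.$$
For $I=\emptyset$, this means that $F$ is a nonzero constant.

Our starting point has one block $\xi_{v,e}$ for each vertex $v$ and each edge $e$ incident with $v$. It is
$$F_G=\sum_{T}\prod_{e\in T}w_e,\qquad w_e=x_{u,e}x_{v,e}+a_{u,e}h_{v,e}+a_{v,e}h_{u,e}\quad\text{for }e=uv,$$
where the sum is over all spanning trees of $G$. The first lemma uses the classical energy argument for electrical networks, see~\cite{COSW}.

\begin{lemma}\label{lem:start}
The polynomial $F_G$ is admissible.
\end{lemma}

\begin{proof}
If both blocks of an edge $e$ lie in $\Omega$, then $w_e\ne0$ and
$$|\arg w_e|<\frac\pi8+\arcsin\frac18<\frac\pi6.$$
Fix a root vertex, and let $\chi_e$ be a signed incidence vector of $e$ with the root coordinate removed. By the matrix-tree theorem, $F_G=\det M$ for $M=\sum_ew_e\chi_e\chi_e^{\mathsf T}$. Since $G$ is connected, the number
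$$\overline{\phi}^{\mathsf T}M\phi=\sum_ew_e|\chi_e^{\mathsf T}\phi|^2$$
is nonzero and has argument in $(-\pi/6,\pi/6)$ for every complex vector $\phi\ne0$. Hence $F_G\neq0$. Taking $\phi=M^{-1}\chi_e$ and conjugating, we see that
$$\frac1{F_G}\frac{\partial F_G}{\partial w_e}=\chi_e^{\mathsf T}M^{-1}\chi_e$$
also has argument in $(-\pi/6,\pi/6)$. Finally, $w_e$ is bilinear in the two blocks of $e$. If $i$ is one of them, then $\partial_{i,\zeta}w_e$ is the value of $w_e$ at $\xi_i=\zeta$, whose argument lies in the same interval. The chain rule completes the proof.
\end{proof}

We will repeatedly use a standard consequence of the Schwarz lemma: if $g$ is holomorphic with positive real part on the disc $|z|<r$, then
\begin{equation}\label{eq:schwarz}
|g'(0)|\le\frac2r\,|g(0)|.
\end{equation}
The following lemma is the main analytic step. It bounds the coefficients of a polynomial by a single value, although the hypotheses only concern a narrow sector. It is essential that the constant does not depend on the number of variables.

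\begin{lemma}\label{lem:coeff}
Let $F$ and $H$ be polynomials in $x_1,\ldots,x_d$ of degree at most $1$ in each variable. Suppose that, on $\Gamma^d$, we have $F\ne0$, $\partial_iF/F\in\Sec$ for all $i$, and $\re(H/F)>0$. Then, for every $j\ge0$, the moduli of the coefficients of the monomials of degree $j$ in $H$ add up to at most $C_18^j|H(1,\ldots,1)|$, where $C_1$ is an absolute constant.
\end{lemma}

\begin{proof}
Put $g=H/F$, and let $x$ be a point with positive real coordinates. Given complex numbers $\theta_i$ of modulus $1$, apply~\eqref{eq:schwarz} to $z\mapsto g(x_1e^{\theta_1z},\ldots,x_de^{\theta_dz})$ with $r=\pi/16$. A suitable choice of the $\theta_i$ gives $\sum_i|x_i\partial_ig/g|\le32/\pi$. The number $p_i=x_i\partial_iH/H$ is the sum of $x_i\partial_ig/g$ and an element of $\Sec$. Consequently, for every $J\subseteq\{1,\ldots,d\}$,
\begin{equation}\label{eq:almost}
\sum_{i\notin J}\Big(\re p_i-\frac{|p_i|}2\Big)\ge-\frac32\cdot\frac{32}\pi\ge-16.
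\end{equation}

Let $H_J=(\prod_{i\in J}\partial_i)H$. If we set $x_i=R$ for $i\in J$ and let $R\to\infty$, then $R^{-|J|}H$ tends to $H_J$ locally uniformly in the other variables. By Hurwitz's theorem, either $H_J$ vanishes identically, or it has no zero with all variables in $\Gamma$. In the second case, \eqref{eq:almost} carries over to $H_J$. In both cases, we obtain for $r>0$
$$r\frac{d}{dr}|H_J(r\one)|\ge\frac r2\sum_{i\notin J}|H_{J\cup\{i\}}(r\one)|-16|H_J(r\one)|,$$
where $\one=(1,\ldots,1)$. Now set
$$A_j(r)=\sum_{|J|=j}|H_J(r\one)|,\qquad B_j(r)=r^{16}A_j(r).$$
Summing the last inequality over all $J$ of size $j$ yields $B_j'\ge\frac{j+1}2B_{j+1}$. It follows by differentiation that $\sum_{j}(\frac{1-r}2)^jB_j(r)$ is nondecreasing on $(0,1]$. Its value at $r=1$ is $|H(\one)|$, so
\begin{equation}\label{eq:blowup}
A_j(r)\le4^jr^{-16}|H(\one)|\qquad\text{for }0<r\le\tfrac12.
\end{equation}

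The quantity that we have to bound is $A_j(0)$. The exponent $16$ in~\eqref{eq:blowup} does not depend on $j$, and this allows us to remove the singularity by Taylor's formula. Write $\phi_J(r)=H_J(r\one)$. For $0<r\le\frac12$ and $i\ge0$,
$$\sum_{|J|=j}\frac{|\phi_J^{(i)}(r)|}{i!}\le\binom{i+j}{i}A_{i+j}(r)\le8^{i+j}r^{-16}|H(\one)|.$$
On the other hand,
$$|\phi_J(0)|\le\sum_{i=0}^{16}2^{-i}\frac{|\phi_J^{(i)}(1/2)|}{i!}+17\int_0^{1/2}r^{16}\frac{|\phi_J^{(17)}(r)|}{17!}\,dr.$$
Summing over $|J|=j$, we arrive at $A_j(0)\le C_18^j|H(\one)|$.
\end{proof}

We return to blocks of three variables. For a polynomial $H$ in $d$ blocks, let $\widehat H(x,a,h)$ be the result of setting every block equal to $(x,a,h)$. Fix $\rho=1/512$.

\begin{lemma}\label{lem:vertex}
Let $F$ be admissible and $H$ multiaffine in the same $d$ blocks, and suppose that $\re(H/F)>0$ on $\Omega^d$. Then $\widehat H(1,\rho,0)\ne0$ and
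$$\Big|\frac{\partial\widehat H}{\partial h}(0,\rho,0)\Big|\le C_2\,|\widehat H(1,\rho,0)|$$
for an absolute constant $C_2$.
\end{lemma}

\begin{proof}
The first claim holds because $\xi=(1,\rho,0)$ lies in $\Omega$. Let $\zeta=\frac12(1,\alpha,\beta)$ with $|\alpha|=|\beta|=\frac1{16}$. We begin by comparing $\widehat H(\zeta)$ with $\widehat H(\xi)$.

The segment from $\zeta$ to $\xi$ has length at most $1$ and lies in the compact set
$$\{(x,a,h):x\in[\tfrac12,1],\ |a|,|h|\le\tfrac1{32}\}\subset\Omega.$$
Let $r_0>0$ be the distance of this set from the complement of $\Omega$. Since $\xi-\zeta\in\Omega$, admissibility shows that $\log|\widehat F|$ is nondecreasing along the segment. By~\eqref{eq:schwarz}, $\log|\widehat H/\widehat F|$ changes by at most $2/r_0$ along it. Thus $|\widehat H(\zeta)|\le e^{2/r_0}|\widehat H(\xi)|$.

Next, $x\zeta\in\Omega$ for all $x\in\Gamma$, so Lemma~\ref{lem:coeff} applies to $F(x_1\zeta,\ldots,x_d\zeta)$ and $H(x_1\zeta,\ldots,x_d\zeta)$. If $\widehat H_m$ is the homogeneous part of degree $m$ of $\widehat H$, we get
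$$|\widehat H_m(1,\alpha,\beta)|=2^m|\widehat H_m(\zeta)|\le C_1e^{2/r_0}16^m|\widehat H(\xi)|.$$
By Cauchy's estimate in $\alpha$ and $\beta$, the coefficient of $a^jh$ in $\widehat H$ has modulus at most $C_1e^{2/r_0}256^{j+1}|\widehat H(\xi)|$. Multiplying by $\rho^j$ and summing over $j\geq0$ gives the claim with $C_2=512C_1e^{2/r_0}$.
\end{proof}

Let $F$ be a multiaffine polynomial with blocks indexed by $I$. For $J\subseteq I$ and $t\in\CC$, define
$$\ell_{J,t}F=\widehat F(1,\rho,0)+t\,\frac{\partial\widehat F}{\partial h}(0,\rho,0),$$
where the hat now refers to the blocks in $J$ only. The operator $\ell_{J,t}$ is linear, and $\ell_{J,t}F$ is multiaffine in the remaining blocks.

\begin{lemma}\label{lem:preserve}
If $F$ is admissible and $|t|\le1/(2C_2)$, then $\ell_{J,t}F$ is admissible.
\end{lemma}

\begin{proof}
Write $\ell=\ell_{J,t}$, and fix values in $\Omega$ for the blocks outside $J$. As a polynomial in the blocks in $J$, $F$ is still admissible. By Lemma~\ref{lem:vertex},
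\begin{equation}\label{eq:nonzero}
\ell H\ne0\quad\text{for every multiaffine $H$ with $\re(H/F)>0$ on }\Omega^J.
\end{equation}
In particular, $\ell F\ne0$.

Now let $i\notin J$, $\zeta\in\Omega$ and $\omega\in\CC\setminus\Sec$. As $\Sec$ is closed and convex, there is a complex number $\theta$ such that $\re(\theta(z-\omega))>0$ for all $z\in\Sec$. Hence~\eqref{eq:nonzero} applies to $H=\theta(\partial_{i,\zeta}F-\omega F)$. Since $\ell$ commutes with $\partial_{i,\zeta}$, this tells us that $\partial_{i,\zeta}(\ell F)/\ell F\ne\omega$. As $\omega\notin\Sec$ was arbitrary, the quotient lies in $\Sec$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pairs}]
Let $J(v)$ be the set of indices $(v,e)$ with $e$ incident with $v$, and let $|t_v|\le1/(2C_2)$. Apply the operators $\ell_{J(v),t_v}$ to $F_G$, one vertex at a time. By Lemmas~\ref{lem:start} and~\ref{lem:preserve}, the result is a nonzero number. Let us compute it.

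After the blocks at each vertex have been identified, $F_G$ becomes
$$\sum_T\prod_{uv\in T}(x_ux_v+a_uh_v+a_vh_u).$$
We regard this as a sum over partially oriented spanning trees, where $x_ux_v$ stands for an unoriented edge and $a_uh_v$ for an edge directed from $v$ to $u$. A vertex $v$ with $i$ unoriented, $j$ incoming and $l$ outgoing edges contributes $x_v^ia_v^jh_v^l$. The operator at $v$ maps this monomial to $\rho^j$ if $l=0$, to $t_v\rho^j$ if $l=1$ and $i=0$, and to $0$ otherwise.

Consider a term that survives, and let $A$ be the set of vertices with $l=1$. There are exactly $|A|$ directed edges, so $A\ne V$, and the weight of the term is $\prod_{v\in A}\rho t_v$. The other $n-1-|A|$ edges avoid $A$ and hence form a spanning tree of $G-A$. Conversely, take a spanning tree of $G-A$ and extend it to a spanning tree of $G$. There is exactly one way to orient the new edges so that each vertex of $A$ has one outgoing edge, namely towards $V\setminus A$. Our nonzero number is therefore
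$$\sum_{A\subsetneq V}\tau(G-A)\det L[A]\prod_{v\in A}\rho t_v,$$
and the proposition follows with $c_1=\rho/(2C_2)$.
\end{proof}

\section{The zero-free region}\label{sec:zerofree}

We now remove the factor $\det L[A]$ from Proposition~\ref{prop:pairs}. The tool for this is Asano's contraction argument~\cite{Asano}, whose short proof we include.

\begin{lemma}[Asano contraction]\label{lem:asano}
Suppose that $\sum_{A\subseteq V}p_Az^A$ has no zero with all $|z_v|\le r_1$, and that $\sum_{A\subseteq V}q_Az^A$ has no zero with all $|z_v|\le r_2$. Then $\sum_{A\subseteq V}p_Aq_Az^A$ has no zero with all $|z_v|\le r_1r_2$.
\end{lemma}

\begin{proof}
Suppose that $\alpha_0+\alpha_1z+\alpha_2z'+\alpha_3zz'\ne0$ for $|z|\le r_1$ and $|z'|\le r_2$. Setting $z=r_1u$ and $z'=r_2u$ gives a polynomial without roots in $|u|\le1$, so $|\alpha_3|r_1r_2<|\alpha_0|$. Thus $\alpha_0+\alpha_3z\ne0$ for $|z|\le r_1r_2$. Now multiply the two given polynomials, written in separate variables $z_v$ and $z_v'$, and perform this replacement for each $v$ in turn.
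\end{proof}

Let $Q$ be the transition matrix of the simple random walk on $G$. For $A\subsetneq V$, put
$$\nu(A)=\frac{\prod_{v\in A}d(v)}{\det L[A]}=\frac1{\det(I-Q[A])}.$$
We need a zero-free polydisc for the generating polynomial of $\nu$. The first step is a crude bound in the spirit of the estimates of Alon~\cite{Alon} and Kostochka~\cite{Kostochka} for the number of spanning trees. The use of a random order is familiar from lower bounds on the number of acyclic orientations, cf.~\cite{KS}. Here it matters that $G$ is simple.

\begin{lemma}\label{lem:nu}
For every $A\subsetneq V$, we have $\nu(A)\le(2e)^{|A|}$.
\end{lemma}

\begin{proof}
Let $G'$ be obtained from $G$ by identifying all vertices outside $A$. Every forest of $G'$, viewed as a set of edges, lies in a spanning tree, and every spanning tree has $|A|$ edges. So $G'$ has at most $2^{|A|}\det L[A]$ forests.

Order $V$ uniformly at random, and then move the vertices outside $A$ to the front. Let $d^-(v)$ be the number of neighbours of $v\in A$ that precede $v$. If each $v\in A$ selects at most one edge to an earlier neighbour, the result is a forest of $G'$, and different selections give different forests. Hence $\prod_{v\in A}(1+d^-(v))\le2^{|A|}\det L[A]$.

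Before the move, the number of earlier neighbours of $v$ is uniform on $\{0,\ldots,d(v)\}$, and the move cannot decrease it. Therefore
$$\Ex\log(1+d^-(v))\ge\frac{\log((d(v)+1)!)}{d(v)+1}\ge\log\frac{d(v)}e.$$
Taking logarithms and expectations in the previous inequality completes the proof.
\end{proof}

The \emph{weight} of a walk is the product of the transition probabilities of its steps. For $v\in A\subsetneq V$, let $g_A(v)$ be the total weight of all closed walks from $v$ to $v$ inside $A$, including the walk of length $0$. This is a diagonal entry of $(I-Q[A])^{-1}$, so Cramer's rule gives
\begin{equation}\label{eq:cramer}
\nu(A)=g_A(v)\,\nu(A\setminus\{v\}).
\end{equation}
This identity is well known from the analysis of Wilson's algorithm, see~\cite[Chapter~9]{LL}. We iterate it in an adaptive order.

\begin{lemma}\label{lem:clusters}
There are numbers $W_v(B)\ge0$, defined for $v\in B\subsetneq V$, such that
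\begin{equation}\label{eq:clusters}
\nu(A)=\sum_{B:\,v\in B\subseteq A}W_v(B)\,\nu(A\setminus B)\qquad\text{for }v\in A\subsetneq V,
\end{equation}
and such that $\sum_{B:\,|B|=k}W_v(B)\le(8e)^k$ for all $v$ and $k$.
\end{lemma}

\begin{proof}
An \emph{exploration} from $v$ builds a list $v_1,v_2,\ldots$ of distinct vertices, which initially consists of $v_1=v$. In step $i$, we choose a closed walk $\omega_i$ from $v_i$ to $v_i$ that avoids $K_i=\{v_1,\ldots,v_{i-1}\}$. The vertices of $\omega_i$ that are not yet listed are appended in the order of their first visits; call this sequence $Y_i$. We stop after step $k$ if the list then has only $k$ entries.

The weight of an exploration is the product of the weights of its walks. Let $W_v(B)$ be the total weight of all explorations from $v$ whose final list has vertex set $B$. Applying~\eqref{eq:cramer} to $A$ and $v_1$, then to $A\setminus K_2$ and $v_2$, and so on until the exploration stops, we obtain~\eqref{eq:clusters}.

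To prove the bound, fix $Y_1,\ldots,Y_k$. They determine the list, and hence $B$. Cut $\omega_i$ at its first visit to the last vertex of $Y_i$, or at time $0$ if $Y_i$ is empty.
\begin{itemize}
\item The total weight of the possible first parts is a probability $\pi_i$. It is the probability that, for the random walk from $v_i$ killed on hitting $K_i$, the first $|Y_i|$ distinct unlisted vertices that it visits exist and form the sequence $Y_i$.
\item The second part is a walk from a prescribed vertex to $v_i$ inside $B\setminus K_i$. Splitting it at its first visit to $v_i$ shows that these walks have total weight at most $g_{B\setminus K_i}(v_i)$.
\end{itemize}
By~\eqref{eq:cramer} and Lemma~\ref{lem:nu}, we have $\prod_{i=1}^kg_{B\setminus K_i}(v_i)=\nu(B)\le(2e)^k$. So the explorations with the given $Y_1,\ldots,Y_k$ have total weight at most $(2e)^k\pi_1\cdots\pi_k$.

Given $Y_1,\ldots,Y_{i-1}$, the sum of $\pi_i$ over all $Y_i$ of a prescribed length is at most $1$. Summing over $Y_k,Y_{k-1},\ldots,Y_1$ in this order, we find that each choice of the lengths contributes at most $(2e)^k$. The lengths add up to $k-1$, so there are at most $\binom{2k-2}{k-1}\le4^k$ choices.
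\end{proof}

The value of $\nu(V)$ is at our disposal. We set $W_v(V)=0$ for all $v$, fix a vertex $v_0$, and define $\nu(V)$ by~\eqref{eq:clusters} with $A=V$ and $v=v_0$. The next proof is the usual induction for polymer models, as in~\cite{Dobrushin}.

\begin{lemma}\label{lem:nuzero}
We have $\sum_{A\subseteq V}\nu(A)z^A\ne0$ whenever $|z_v|\le1/(32e)$ for all $v$.
\end{lemma}

\begin{proof}
Put $N(U)=\sum_{A\subseteq U}\nu(A)z^A$, so that $N(\emptyset)=1$. Suppose that $v\in U\subsetneq V$, or that $U=V$ and $v=v_0$. We show by induction on $|U|$ that $|N(U)|\ge\frac12|N(U\setminus\{v\})|>0$. By~\eqref{eq:clusters},
$$N(U)=N(U\setminus\{v\})+\sum_{B:\,v\in B\subseteq U}W_v(B)z^BN(U\setminus B).$$
The induction hypothesis gives $N(U\setminus\{v\})\neq0$ and $|N(U\setminus B)|\le2^{|B|-1}|N(U\setminus\{v\})|$. Hence
$$\Big|\frac{N(U)}{N(U\setminus\{v\})}-1\Big|\le\sum_{k\ge1}(8e)^k(32e)^{-k}2^{k-1}=\frac12,$$
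which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:roots}]
Apply Lemma~\ref{lem:asano} to the polynomials of Proposition~\ref{prop:pairs} and Lemma~\ref{lem:nuzero}. The first of them has no term $z^V$. We find that
$$\sum_{A\subsetneq V}\tau(G-A)\det L[A]\,\nu(A)z^A=\sum_{A\subsetneq V}\tau(G-A)\prod_{v\in A}d(v)z_v$$
does not vanish if $|z_v|\le c_1/(32e)$ for all $v$. This proves the theorem with $c=\min\{1,c_1/(32e)\}$.
\end{proof}

\section{Graphs with large minimum degree}\label{sec:mindeg}

By Theorem~\ref{thm:roots}, there is a holomorphic function
$$f(y)=\log\frac{Z_G(y)}{\tau(G)},\qquad f(0)=0,$$
on a neighbourhood of the polydisc $|y_v|\le c\,d(v)$. Its linear coefficients are $\lambda_v=\tau(G-v)/\tau(G)$, and they add up to $\lambda=s_{n-1}(G)/s_n(G)$. We show first that $f$ is close to its linear part, and then we estimate $\lambda$.

\begin{lemma}\label{lem:derivatives}
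If $|y_v|\le c\,d(v)/4$ for all $v$, then $|\partial_vf(y)|\le2/(c\,d(v))$ for all $v$, and
$$\sum_{u,v\in U}|\partial_u\partial_vf(y)|\le\frac8{c^2}\sum_{v\in U}\frac1{d(v)^2}\qquad\text{for every }U\subseteq V.$$
\end{lemma}

\begin{proof}
As $Z_G$ has degree at most $1$ in $y_v$, the derivative $\partial_vf$ is either $0$ or of the form $1/(y_v-y^*)$, where the root $y^*$ has modulus greater than $c\,d(v)$. This proves the first bound, even on the larger polydisc $|y_u|\le c\,d(u)/2$.

Given complex numbers $\theta_u$ of modulus $1$, apply Cauchy's estimate to $z\mapsto\partial_vf\big((y_u+z\theta_ud(u))_{u\in V}\big)$ on the disc $|z|\le c/4$. For a suitable choice of the $\theta_u$, this shows that the symmetric matrix with entries $m_{uv}=d(u)d(v)|\partial_u\partial_vf(y)|$ has row sums at most $8/c^2$. It remains to use $2/(d(u)d(v))\le d(u)^{-2}+d(v)^{-2}$.
\end{proof}

The last inequality also gives $\sum_vb_v/d(v)\le\sigma$. By Jensen's inequality with weights $1/(\sigma d(v))$, we obtain the bounds announced in the introduction:
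\begin{equation}\label{eq:jensen}
\sigma/e\le\Lambda\le\sigma.
\end{equation}

Observe that $d(v)\lambda_v$ is the probability that $v$ is a leaf of a uniformly random spanning tree. For dense graphs, the approximation $e^{-b_v}$ to this probability goes back to Hladk\'y, Nachmias and Tran~\cite{HNT}. Nachmias and Peres~\cite{NP} treated regular and almost regular graphs of large degree by means of Foster's theorem. We use the same tool to get an estimate for arbitrary degrees. The facts on effective resistances that we need can be found in~\cite{LP}.

\begin{lemma}\label{lem:leaves}
For every $D\ge1$, we have $\lambda=\Lambda+O(\sigma/D+n_D)$.
\end{lemma}

\begin{proof}
For an edge $uv$, let $R_{uv}$ be the effective resistance between its ends, and set
$$\epsilon_{uv}=R_{uv}-\frac1{d(u)+1}-\frac1{d(v)+1}.$$
It is known that $\epsilon_{uv}\ge0$, see~\cite{CFS}. Indeed, $R_{uv}\ge2(\phi(u)-\phi(v))-\phi^{\mathsf T}L\phi$ for every real vector $\phi$, and one can take $\phi(u)=1/(d(u)+1)$, $\phi(v)=-1/(d(v)+1)$ and $\phi=0$ elsewhere. Foster's theorem states that $\sum_{uv\in E}R_{uv}=n-1$. Hence
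$$\sum_{uv\in E}\epsilon_{uv}=n-1-\sum_v\frac{d(v)}{d(v)+1}\le\sigma.$$
Now define
$$q_v=\sum_{u\sim v}\frac1{d(u)^2},\qquad\eta_v=\sum_{u\sim v}\epsilon_{uv}+q_v+\frac1{d(v)}.$$
Since $\sum_vq_v=\sigma$, we have $\sum_v\eta_v\le4\sigma$. We claim that
\begin{equation}\label{eq:leaf}
d(v)\lambda_v=e^{-b_v}+O(\eta_v).
\end{equation}
The lemma follows from this: the vertices of degree at least $D$ contribute $O(\sigma/D)$ to $\lambda-\Lambda$, and every other vertex contributes at most $1$ in modulus.

\medskip

To prove~\eqref{eq:leaf}, we may assume that $\eta_v\le1$. Let $N$ be the neighbourhood of $v$, and put $d=d(v)$, $M=L[V\setminus\{v\}]$ and $Y=M^{-1}[N]$. If $I_N$ is the diagonal matrix indicating $N$, then $M-I_N$ is the Laplacian of $G-v$. Thus $M\succeq I_N$ in the positive semidefinite order, and $M\one=I_N\one$. It follows that the eigenvalues $\mu_1,\ldots,\mu_d$ of $Y$ lie in $[0,1]$, and that $Y\one=\one$. Let $\mu_1=1$ be the eigenvalue of this eigenvector.

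If the edges at $v$ are given weight $x$, then the weighted number of spanning trees is
$$\det(M-(1-x)I_N)=\tau(G)\det(I-(1-x)Y)=\tau(G)\,x\prod_{i\ge2}(1-\mu_i+x\mu_i).$$
Comparing the coefficients of $x$ gives $d\lambda_v=\prod_{i\ge2}(1-\mu_i)$. Since $|e^{-\mu}-(1-\mu)|\le\mu^2$ on $[0,1]$, we deduce that
\begin{equation}\label{eq:twoterms}
|d\lambda_v-e^{-b_v}|\le|\tr Y-1-b_v|+\sum_{i\ge2}\mu_i^2.
\end{equation}
The diagonal entries of $Y$ are the resistances $R_{uv}$. So the first term on the right is
$$\Big|\sum_{u\sim v}\epsilon_{uv}-\sum_{u\sim v}\frac1{d(u)(d(u)+1)}-\frac1{d+1}\Big|\le\eta_v.$$

For the second term, write $M=\Delta-B$, where $\Delta$ is diagonal and $B$ is the adjacency matrix of $G-v$. Applying the inequality $1/(1-x)\ge1+x$, valid for $x<1$, to the eigenvalues of $\Delta^{-1/2}B\Delta^{-1/2}$, we get $M^{-1}\succeq\Delta^{-1}+\Delta^{-1}B\Delta^{-1}$. Let $Y_0$ be the principal submatrix of the right side indexed by $N$, so that $Y\succeq Y_0$. Writing $\|\cdot\|$ for the Frobenius norm, we have
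$$\tr Y_0=b_v,\qquad\|Y_0\|^2\le q_v+q_v^2\le2\eta_v,\qquad\frac{\one^{\mathsf T}Y_0\one}d\le\frac{b_v+b_v^2}d\le2\eta_v.$$
The last step uses $b_v^2\le dq_v$, which also implies $b_v/d\le\sqrt{q_v/d}\le\eta_v$. Let $\Pi$ be the orthogonal projection onto $\one^\perp$. The matrix $\Pi(Y-Y_0)\Pi$ is positive semidefinite, so its Frobenius norm is at most its trace, which is
$$\tr Y-b_v-1+\frac{\one^{\mathsf T}Y_0\one}d\le3\eta_v.$$
Therefore $\sum_{i\ge2}\mu_i^2=\|\Pi Y\Pi\|^2\le(\sqrt{2\eta_v}+3\eta_v)^2=O(\eta_v)$. Now~\eqref{eq:leaf} follows from~\eqref{eq:twoterms}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
By~\eqref{eq:jensen}, the first statement is the case $D=\delta$ of the second. Since $n_D\le D\sigma$, the second statement for $D=4/c$ implies it for all smaller $D$. We may thus assume that $D\ge4/c$.

Let $U$ be the set of vertices of degree at least $D$, and let $y(t)$ be the vector that equals $1$ on $U$ and $t$ elsewhere. For $0\le t\le c/4$, it lies in the polydisc of Lemma~\ref{lem:derivatives}. That lemma and Taylor's formula give
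$$f(y(0))=\sum_{v\in U}\lambda_v+O(\sigma/D)=\lambda+O(\sigma/D+n_D)$$
and $f(y(c/4))=f(y(0))+O(n_D)$. Furthermore, $Z_G(y(t))$ is a polynomial in $t$ of degree at most $n_D$ with nonnegative coefficients, so
$$Z_G(y(c/4))\le Z_G(y(1))\le(4/c)^{n_D}Z_G(y(c/4)).$$
As $Z_G(y(1))=T(G)$, we conclude that $-\log P(G)=\lambda+O(\sigma/D+n_D)$. Lemma~\ref{lem:leaves} completes the proof.
\end{proof}

It is a familiar principle that zero-free regions lead to limit laws, see for instance~\cite{LPRS}. In our case, a direct Fourier estimate suffices.

\begin{proof}[Proof of Theorem~\ref{thm:poisson}]
Lemma~\ref{lem:leaves} and~\eqref{eq:jensen} show that $\lambda=(1+O(1/\delta))\Lambda$. In particular, $\sigma/3\le\lambda\le\sigma$ if $\delta_0$ is large enough. Put $\phi(z)=f(z,\ldots,z)$. Then $\phi'(0)=\lambda$, and Lemma~\ref{lem:derivatives} gives
\begin{equation}\label{eq:second}
\phi''(z)=O(\sigma/\delta)\qquad\text{for }|z|\le c\delta/4.
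\end{equation}
Let $\kappa\le c/4$ be a sufficiently small absolute constant, and assume that $\delta_0\ge1/\kappa$. For $0<r\le\kappa\delta$, set $\epsilon=r/\delta$ and define a random variable $X_r$ by
\begin{equation}\label{eq:tilt}
\Prob(X_r=k)=\frac{s_{n-k}(G)}{s_n(G)}\,r^ke^{-\phi(r)}\qquad(0\le k<n).
\end{equation}
Its mean is $m=r\phi'(r)=\lambda r(1+O(\epsilon))$, which is at least $\sigma r/4$ for small $\kappa$. Since $X_1$ has the law of $X$, this proves the statement on $\Ex X$.

By~\eqref{eq:second}, we have for $|\theta|\le\pi$
$$\Ex e^{i\theta X_r}=\exp\big(\phi(re^{i\theta})-\phi(r)\big)=\exp\big(m(e^{i\theta}-1)+R(\theta)\big),$$
where $R(\theta)=O(\epsilon m\theta^2)$ and $R'(\theta)=O(\epsilon m|\theta|)$. For small $\kappa$, we have $|R(\theta)|\le m\theta^2/10$. Set $a_k=\Prob(X_r=k)-e^{-m}m^k/k!$ for $k\ge0$, and
$$\psi(\theta)=\sum_{k\ge0}a_ke^{i(k-m)\theta}=\exp\big(m(e^{i\theta}-1-i\theta)\big)\big(e^{R(\theta)}-1\big).$$
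Since $1-\cos\theta\ge\theta^2/5$ for $|\theta|\le\pi$, it follows that
$$\psi(\theta)=O\big(\epsilon m\theta^2e^{-m\theta^2/10}\big),\qquad\psi'(\theta)=O\big(\epsilon(m|\theta|+m^2|\theta|^3)e^{-m\theta^2/10}\big).$$
Fourier inversion and Parseval's identity now yield
\begin{equation}\label{eq:fourier}
a_k=O(\epsilon m^{-1/2}),\qquad\sum_k\big(m+(k-m)^2\big)a_k^2=O(\epsilon^2m^{1/2}).
\end{equation}
We use these estimates for two choices of $r$.
\begin{itemize}
\item Take $r=1$. Then $m\ge\sigma/4\ge1/4$, and therefore $\sum_k(m+(k-m)^2)^{-1}=O(m^{-1/2})$. The Cauchy--Schwarz inequality and~\eqref{eq:fourier} give $\sum_k|a_k|=O(1/\delta)$, as required.
\item Let $1\le k\le c_0\sigma\delta$, where $c_0\le\kappa/4$ is sufficiently small (the case $k=0$ is trivial). By continuity, we can choose $r\le\kappa\delta$ with $m=k$, and then $\epsilon\le4k/(\sigma\delta)\le4c_0$. By~\eqref{eq:fourier} and Stirling's formula, $\Prob(X_r=k)=e^{O(\epsilon)}e^{-k}k^k/k!$. Moreover, $r=e^{O(\epsilon)}k/\lambda$ and $\phi(r)=k+O(\epsilon k)$. Substituting into~\eqref{eq:tilt}, we obtain $s_{n-k}(G)/s_n(G)=e^{O(\epsilon k)}\lambda^k/k!$, which is the last claim.\qedhere
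\end{itemize}
\end{proof}

\section{Random graphs}\label{sec:random}

Theorem~\ref{thm:formula} reduces the study of $P(G(n,p))$ to a calculation with degrees. Its second form tolerates a few vertices of small degree, so the connectivity threshold needs no separate treatment.

\begin{proof}[Proof of Theorem~\ref{thm:gnp}]
Let $d=(n-1)p$. Put $\alpha_v=d(v)/d-1$ and $\beta_v=d/d(v)-1$. For an isolated vertex we set $\beta_v=0$ and $b_v=1$, which has no effect when $G$ is connected. The fourth central moment of the binomial distribution gives $\Ex\alpha_v^4=O(d^{-2})$. We also have $\Ex\beta_v^4=O(d^{-2})$. Indeed, $|\beta_v|\le2|\alpha_v|$ if $d(v)\ge d/2$. Otherwise $|\beta_v|\le d$, and by the Chernoff bound the probability of this case is exponentially small in $d$. Both moment bounds remain valid if we condition on the presence of one given edge.

If $v$ is not isolated, then the Cauchy--Schwarz inequality gives
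$$(b_v-1)^2=\Big(\sum_{u\sim v}\frac{\beta_u-\beta_v}d\Big)^2\le\frac{d(v)}{d^2}\sum_{u\sim v}(\beta_u-\beta_v)^2.$$
Given that $uv$ is an edge, the expectation of $d(v)(\beta_u-\beta_v)^2$ is $O(1)$, by the Cauchy--Schwarz inequality and the moment bounds. Hence $\Ex(b_v-1)^2=O(1/d)$, and Markov's inequality shows that
\begin{equation}\label{eq:squares}
\sum_v\big(\alpha_v^2+\beta_v^2+(b_v-1)^2\big)=O_{\Prob}(n/d).
\end{equation}
In addition, $\sum_v\alpha_v=2|E|/d-n$ has mean $0$ and variance at most $2n/d$. Since $n/d\geq1$, this sum is $O_{\Prob}(n/d)$ as well.

\medskip

Suppose from now on that $G$ is connected. Then $\beta_v=-\alpha_v-\alpha_v\beta_v$, so that $\sum_v\beta_v=O_{\Prob}(n/d)$. In particular, $\sigma=(n+\sum_v\beta_v)/d=O_{\Prob}(n/d)$. As $b_v\ge0$, we have
$$(1+\beta_v)e^{-b_v}=\frac{1+\beta_v-(b_v-1)}e+O\big(\beta_v^2+(b_v-1)^2\big).$$
We sum over $v$, using~\eqref{eq:squares} and the identity $\sum_vb_v=n$. The result is
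\begin{equation}\label{eq:Lambda}
\Lambda=\frac1d\sum_v(1+\beta_v)e^{-b_v}=\frac n{ed}+O_{\Prob}\Big(\frac n{d^2}\Big)=\frac1{ep}+O_{\Prob}\Big(\frac1{np^2}\Big).
\end{equation}
Finally, apply Theorem~\ref{thm:formula} with $D=d/2$. The Chernoff bound gives $\Ex n_D\le ne^{-d/8}=O(n/d^2)$, and we have seen that $\sigma/D=O_{\Prob}(n/d^2)$. This completes the proof.
\end{proof}

\section{Corollaries and final remarks}

In the first two corollaries, we enlarge the absolute constant $\delta_0$ if necessary. We begin with the sharpness of Theorem~\ref{thm:roots}.

\begin{cor}\label{cor:sharp}
For every connected $d$-regular graph $G$ with $d\ge\delta_0$, the largest modulus of a root of $S(G;x)$ lies between $1/(3d)$ and $1/(cd)$.
\end{cor}

Indeed, the $n$ roots add up to $-\lambda$, and $\lambda\ge\sigma/3=n/(3d)$.

Next, Theorem~\ref{thm:formula} and~\eqref{eq:jensen} identify the notion of density that governs $P(G)$.

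\begin{cor}\label{cor:dichotomy}
Every connected graph $G$ with minimum degree at least $\delta_0$ satisfies
$$e^{-2\sigma(G)}\le P(G)\le e^{-\sigma(G)/3}.$$
Along a sequence of such graphs, $P(G)$ is thus bounded away from $0$ if and only if $\sigma(G)$ is bounded, and $P(G)\to0$ if and only if $\sigma(G)\to\infty$.
\end{cor}

Since $\sigma\ge n^2/(2|E|)$, we get $P(G)\to0$ for all such graphs with $o(n^2)$ edges. So the conjecture of Chin et al.\ on sparse graphs, although false in general~\cite{Wagner}, is true as soon as the minimum degree exceeds an absolute constant.

\medskip

We turn to the questions on random graphs raised in~\cite{Wagner}. If $np<\frac12\log n$, then $G(n,p)$ is disconnected with high probability, and $P$ vanishes on disconnected graphs. Theorem~\ref{thm:gnp} covers all other values of $p$, and we obtain the following.

\begin{cor}
For every fixed $\gamma<1/e$ and every choice of $p=p(n)>0$, we have $P(G(n,p))\le e^{-\gamma/p}$ with high probability. This fails for every $\gamma>1/e$.
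\end{cor}

Janson~\cite{Janson} proved that if $p\to p_\infty\in[0,1)$ and $\liminf\sqrt n\,p>0$, then
$$p^{1/2}\Big(\log s_n(G(n,p))-\log(n^{n-2}p^{n-1})+\frac{1-p}p\Big)\overset d\to N(0,2(1-p_\infty)).$$
In this range, $G(n,p)$ is connected with high probability, and the error term of Theorem~\ref{thm:gnp} becomes $O_{\Prob}(n^{-1/4})$ after multiplication by $p^{1/2}$. This gives the limit law for the total number of subtrees throughout Janson's range. The case $p_\infty>0$ is due to Wagner.

\begin{cor}
If $p\to p_\infty\in[0,1)$ and $\liminf\sqrt n\,p>0$, then
$$p^{1/2}\Big(\log T(G(n,p))-\log(n^{n-2}p^{n-1})+\frac{1-p}p-\frac1{ep}\Big)\overset d\to N(0,2(1-p_\infty)).$$
\end{cor}

If $np\ge3\log n$, then with high probability $G(n,p)$ is connected and, by the Chernoff bound, satisfies $\delta\ge(n-1)p/10$ and $\sigma\delta\ge n/20$. Combining Theorem~\ref{thm:poisson} with~\eqref{eq:Lambda}, we obtain an estimate for individual coefficients.

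\begin{cor}\label{cor:coefficients}
Let $G=G(n,p)$ with $np\ge3\log n$. If $k=o(\min\{np,\sqrt n\})$, then
$$k!\,(ep)^k\,\frac{s_{n-k}(G)}{s_n(G)}\overset p\to1.$$
\end{cor}

Wagner asked for the exact range of $k$ and $p$ in which this holds. We do not claim that Corollary~\ref{cor:coefficients} covers all of it.

The constants in our proofs are far from optimal. It would be interesting to know the best value of $c$ in Theorem~\ref{thm:roots}, and the smallest minimum degree for which the characterisation in Corollary~\ref{cor:dichotomy} holds. Wagner's example of two cliques joined by a long path shows that the latter is at least $3$.

\end{document}
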